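# The two notions of Lipschitz p-summability for multilinear operators differ: a counterexample and a short proof of a corrected theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Theorem 2.1 of [7] asserts that a multilinear operator $T$ is Lipschitz $p$-summing if and only if the induced map $f_T$ on the Segre cone is Lipschitz $p$-summing, with equal norms. This statement is false, so it has no proof at full strength, simpler or otherwise. We give an explicit bilinear operator $T:\ell_1\times\ell_1\to\ell_1$ such that $f_T$ is Lipschitz $p$-summing for every $1\le p<\infty$, while $T$ is Lipschitz $p$-summing for no such $p$. We locate the error in the original proof. We then show that equality of norms holds once the test pairs may be translated independently. The proof is a short averaging argument, and it includes the linear theorem of Farmer and Johnson.

## 1. Background and results

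All Banach spaces are real, and $1\le p<\infty$. For a metric space $M$, let $\mathrm{Lip}_1(M)$ be the set of real 1-Lipschitz functions on $M$.

Let $T:X_1\times\dots\times X_n\to Y$ be a bounded multilinear operator. Put $E=X_1\hat\otimes_\pi\cdots\hat\otimes_\pi X_n$, so that $E^*$ is the space of bounded $n$-linear forms. Let $\hat T:E\to Y$ be the linearization of $T$. The *Segre cone* is
$$\Sigma=\{x_1\otimes\dots\otimes x_n: x_j\in X_j\}\subset E,$$
with the metric of $E$, and $f_T=\hat T|_\Sigma$.

For a class $\mathcal G$ of real functions on $\Sigma$, consider the least $C\in[0,\infty]$ such that
$$\sum_i\|f_T(u_i)-f_T(v_i)\|^p\le C^p\sup_{g\in\mathcal G}\sum_i|g(u_i)-g(v_i)|^p \tag{1}$$
for all finite families $u_i,v_i\in\Sigma$.

- For $\mathcal G=\mathrm{Lip}_1(\Sigma)$, this is the Farmer–Johnson norm $\pi_p^L(f_T)$ of [5].
- For $\mathcal G=B_{E^*}$, it is the norm $\pi_p^{Lip}(T)$ of Angulo-López and Fernández-Unzueta [1]. When $n=1$, it is the classical $p$-summing norm $\pi_p(T)$.

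Elements of $B_{E^*}$ are 1-Lipschitz, so always $\pi_p^L(f_T)\le\pi_p^{Lip}(T)$.

### Previous work

Farmer and Johnson proved equality for $n=1$ [5, Theorem 2]. Their proof uses Pietsch factorization and differentiation of vector-valued Lipschitz maps. Fernández-Unzueta [7, Theorem 2.1] adapted this argument and asserted equality for all $n$, as an affirmative answer to [1, Question 7.1]. An analogue for polynomials is asserted in [8, Theorem 4.1]. I know of no earlier counterexample or correction.

### What is new

**Theorem 1 (counterexample).**

(a) *Let $T_N:\ell_1^N\times\ell_1^N\to\ell_1^{N\times N}$ be given by $T_N(x,y)=(x_iy_j)_{i,j}$. For every $p$,*
$$\pi_p^L(f_{T_N})\le170\sqrt N,\qquad \pi_p^{Lip}(T_N)\ge N/p .$$

(b) *For every $n\ge2$ there is a bounded $n$-linear operator $T:\ell_1\times\dots\times\ell_1\to\ell_1$ such that, for every $p$,*
$$\pi_p^L(f_T)\le170,\qquad \pi_p^{Lip}(T)=\infty .$$

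Thus both the equality of norms and the equivalence in [7, Theorem 2.1] fail, for every $n\ge2$ and every $p$. The following version is true.

**Theorem 2 (corrected theorem).** *For every bounded multilinear $T$, the norm $\pi_p^{Lip}(T)$ is the least $C\in[0,\infty]$ such that*
$$\sum_i\|f_T(u_i)-f_T(v_i)\|^p\le C^p\sup_{g\in \mathrm{Lip}_1(E)}\sum_i|g(u_i+w_i)-g(v_i+w_i)|^p \tag{2}$$
*for all finite families $u_i,v_i\in\Sigma$ and $w_i\in E$.*

If all $w_i$ are required to be $0$, then (2) is the definition of $\pi_p^L(f_T)$, by McShane's extension theorem. The translations are therefore the only change from the statement in [7].

Section 2 proves Theorem 1, and Section 3 proves Theorem 2. Section 4 identifies the error in [7] and disproves the polynomial analogue. No result of [5], [7] or [8] is used in the proofs.

## 2. The counterexample

The idea is a dimension count. Bilinear forms treat rank-one $N\times N$ matrices as vectors with $N^2$ coordinates. A Lipschitz function can first recover the two factors, up to a common sign, and then work with only $2N$ coordinates. The two summing norms behave like the square roots of these dimensions.

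The projective norm on $\ell_1^N\otimes\ell_1^N$ is the entrywise norm $\|u\|_1=\sum_{i,j}|u_{ij}|$. Indeed, a bilinear form $b$ on $\ell_1^N\times\ell_1^N$ has norm $\max_{i,j}|b(e_i,e_j)|$. So the Segre cone $\Sigma_N$ is the set of matrices of rank at most one with this metric, and $f_{T_N}$ is its inclusion into $\ell_1^{N\times N}$.

Throughout, $\varepsilon$ and $\delta$ denote independent vectors of independent uniform random signs.

### 2.1. Bilinear forms are small on random sign matrices

**Lemma 3.** *If $b$ is a bilinear form of norm at most $1$ on $\ell_1^N\times\ell_1^N$, then*
$$\big(\mathbb E|b(\varepsilon,\delta)|^p\big)^{1/p}\le pN .$$

*Proof.* Write $b(\varepsilon,\delta)=\sum b_{ij}\varepsilon_i\delta_j$, where $|b_{ij}|\le1$. The $N^2$ variables $\varepsilon_i\delta_j$ are orthonormal, so the $L_2$ norm is at most $N$. This settles $p\le2$.

For $p>2$ we use Khintchine's inequality, $\|\sum c_i\varepsilon_i\|_{L_p}\le\sqrt p\,\|c\|_2$ (see [9]). Apply it in $\varepsilon$, then use the triangle inequality in $L_{p/2}$, and then apply it in $\delta$:
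$$\|b(\varepsilon,\delta)\|_{L_p}^2\le p\,\Big\|\sum_i\Big(\sum_jb_{ij}\delta_j\Big)^2\Big\|_{L_{p/2}}\le p\sum_i\Big\|\sum_jb_{ij}\delta_j\Big\|_{L_p}^2\le p^2N^2.\qquad\square$$

### 2.2. Recovering the factors

Write $u\in\Sigma_N$ as $u=r\,x\otimes y$ with $r\ge0$ and $\|x\|_1=\|y\|_1=1$. Call $z=(rx,ry)\in\mathbb R^{2N}$ a *lift* of $u$. The next lemma is in the spirit of the comparison of metrics on the Segre cone in [6, Theorem 2.1].

**Lemma 4.** *If $z,z'$ are lifts of $u,u'\in\Sigma_N$, then*
$$\tfrac23\|u-u'\|_1\le\min_\pm\|z\pm z'\|_1\le5\|u-u'\|_1 .$$
*In particular, $u$ determines its lift up to sign.*

*Proof.* Write $z=(rx,ry)$ and $z'=(r'x',r'y')$ as above. Put
$$d=\|u-u'\|_1,\qquad A=\|rx-r'x'\|_1,\qquad B=\|ry-r'y'\|_1,$$
so that $\|z-z'\|_1=A+B$. Replacing $(x',y')$ by $(-x',-y')$ leaves $u'$ unchanged and replaces $z'$ by $-z'$.

For the first inequality, note that $|r-r'|\le\min(A,B)$ and
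$$u-u'=(rx-r'x')\otimes y+x'\otimes(ry-r'y')-(r-r')\,x'\otimes y .$$
Hence $d\le\frac32(A+B)$, for either choice of sign.

For the second inequality, assume by symmetry that $r\ge r'$. Choose $s\in\{-1,1\}^N$ with $\langle s,y\rangle=1$. Choose the sign of $(x',y')$ so that $t=\langle s,y'\rangle\in[0,1]$. Applying the matrix $u-u'$ to $s$ gives
$$\|rx-tr'x'\|_1\le d .$$
This implies both $r-tr'\le d$ and $A\le d+(1-t)r'$. Therefore
$$A+(r-r')\le d+(r-tr')\le2d .$$
It follows that $A\le2d$, and that $r'\|x'-x\|_1\le A+(r-r')\le2d$. Finally,
$$x\otimes(ry-r'y')=(u-u')+r'(x'-x)\otimes y',$$
so $B\le3d$. Thus $A+B\le5d$. $\square$

### 2.3. Measuring distance up to sign

The next lemma is a stability estimate of the kind used in real phase retrieval; compare Eldar and Mendelson [4]. We give a direct proof.

**Lemma 5.** *Let $a=(\varepsilon+\delta)/2\in\{-1,0,1\}^m$. For all $z,z'\in\mathbb R^m$,*
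$$\mathbb E\,\big|\,|\langle a,z\rangle|-|\langle a,z'\rangle|\,\big|\ge\tfrac1{16}\min_\pm\|z\pm z'\|_2 .$$

*Proof.* We have
$$\big|\,|\langle a,z\rangle|-|\langle a,z'\rangle|\,\big|=\min_\pm|\langle a,z\pm z'\rangle| . \tag{3}$$
We may assume $z\ne\pm z'$. Let $w,w'$ be the Euclidean unit vectors in the directions of $z-z'$ and $z+z'$. Put $S=\langle a,w\rangle$ and $S'=\langle a,w'\rangle$. It suffices to show that $\mathbb E\min(|S|,|S'|)\ge1/16$.

For every $v\in\mathbb R^m$, independence gives
$$\mathbb E\cos\big(2\langle a,v\rangle\big)=\prod_i\cos^2v_i\ge0 .$$
If $\|v\|_2=1$, this product is at most $1/e$, because $0\le\cos t\le e^{-t^2/2}$ for $|t|\le1$. Since $|\sin t|\le\min(1,|t|)$,
$$\begin{aligned}4\min(|S|,|S'|)&\ge4\sin^2S\,\sin^2S'\\&=1-\cos2S-\cos2S'+\tfrac12\cos(2S+2S')+\tfrac12\cos(2S-2S').\end{aligned}$$
The last two terms have nonnegative expectation. Hence $4\,\mathbb E\min(|S|,|S'|)\ge1-2/e>1/4$. $\square$

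### 2.4. Proof of Theorem 1

We use the following observation. Suppose that $g$ is a random element of $\mathrm{Lip}_1(\Sigma)$, taking countably many values, and that
$$\|f_T(u)-f_T(v)\|\le C\,\mathbb E|g(u)-g(v)|\qquad(u,v\in\Sigma). \tag{4}$$
Then $\pi_p^L(f_T)\le C$ for every $p$. Indeed, Jensen's inequality gives
$$\sum_i\|f_T(u_i)-f_T(v_i)\|^p\le C^p\,\mathbb E\sum_i|g(u_i)-g(v_i)|^p,$$
and the expectation is at most the supremum in (1).

**Part (a).** For $a\in\{-1,0,1\}^{2N}$, define $g_a:\Sigma_N\to\mathbb R$ by
$$g_a(u)=\tfrac15|\langle a,z\rangle|,\qquad z\text{ a lift of }u .$$
By (3) and Lemma 4, $g_a$ is well defined and 1-Lipschitz.

Take $a$ at random as in Lemma 5. Lemma 5, the Cauchy–Schwarz inequality and Lemma 4 give
$$\mathbb E|g_a(u)-g_a(u')|\ge\frac{\min_\pm\|z\pm z'\|_2}{80}\ge\frac{\min_\pm\|z\pm z'\|_1}{80\sqrt{2N}}\ge\frac{\|u-u'\|_1}{120\sqrt{2N}} .$$
Since $120\sqrt2<170$, we obtain
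$$\|u-u'\|_1\le170\sqrt N\;\mathbb E|g_a(u)-g_a(u')|\qquad(u,u'\in\Sigma_N). \tag{5}$$
This has the form (4), so $\pi_p^L(f_{T_N})\le170\sqrt N$.

For the lower bound, apply (1) with $\mathcal G=B_{E^*}$ to the $4^N$ pairs $(\varepsilon\otimes\delta,\,0)$, and divide by $4^N$. Every matrix $\varepsilon\otimes\delta$ has norm $N^2$. By Lemma 3,
$$N^2\le\pi_p^{Lip}(T_N)\cdot pN .$$

**Part (b).** First let $n=2$. Put $N_k=16^k$ for $k\ge1$, and
$$X=\Big(\bigoplus_{k\ge1}\ell_1^{N_k}\Big)_{\ell_1},\qquad Y=\Big(\bigoplus_{k\ge1}\ell_1^{N_k\times N_k}\Big)_{\ell_1}.$$
Both spaces are isometric to $\ell_1$. Write $x^{(k)}$ for the $k$-th block of $x\in X$, and define the bounded bilinear operator
$$T:X\times X\to Y,\qquad T(x,y)=\big(8^{-k}\,x^{(k)}\otimes y^{(k)}\big)_{k\ge1}. \tag{6}$$

Let $R_k:X\hat\otimes_\pi X\to\ell_1^{N_k\times N_k}$ be the linearization of $(x,y)\mapsto x^{(k)}\otimes y^{(k)}$. It has norm one and maps $\Sigma$ into $\Sigma_{N_k}$. Let $a_k$ be the random vector of Lemma 5 in dimension $2N_k$. For $u,v\in\Sigma$, inequality (5) gives
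$$\begin{aligned}\|f_T(u)-f_T(v)\|&=\sum_{k\ge1}8^{-k}\|R_ku-R_kv\|_1\\&\le170\sum_{k\ge1}2^{-k}\,\mathbb E\,|g_{a_k}(R_ku)-g_{a_k}(R_kv)| .\end{aligned}$$
Each $g_{a_k}\circ R_k$ lies in $\mathrm{Lip}_1(\Sigma)$, and $\sum_{k\ge1}2^{-k}=1$. This is again of the form (4), so $\pi_p^L(f_T)\le170$ for every $p$.

Now test (1), with $\mathcal G=B_{E^*}$, on the pairs $(\varepsilon\otimes\delta,\,0)$, where $\varepsilon,\delta$ are sign vectors in the $k$-th block. A bilinear form of norm at most one on $X\times X$ has norm at most one on that block. Lemma 3 gives
$$8^{-k}N_k^2\le\pi_p^{Lip}(T)\cdot pN_k .$$
Thus $\pi_p^{Lip}(T)\ge2^k/p$ for every $k$, and so $\pi_p^{Lip}(T)=\infty$.

For $n>2$, multiply (6), and the bilinear maps defining the $R_k$, by $e_1^*(x_3)\cdots e_1^*(x_n)$. Here $x_3,\dots,x_n\in\ell_1$, and $e_1^*$ is the first coordinate functional. The proof of the upper bound is unchanged. For the lower bound, take $x_3=\dots=x_n=e_1$. $\square$

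The lower bound uses only pairs with $v_i=0$. So $T$ is not even strongly $p$-summing in the sense of Dimant [3].

## 3. The corrected theorem

Averaging over translations is a classical way to linearize Lipschitz maps; see [2, Chapter 7]. Here we apply it directly to the summing inequality. No Pietsch measure, factorization, or differentiability theorem for Lipschitz maps is needed.

*Proof of Theorem 2.* Translations cancel when $g$ is linear. So (2) holds with $C=\pi_p^{Lip}(T)$.

Conversely, assume (2) with $C<\infty$. Fix $u_i,v_i\in\Sigma$ for $1\le i\le k$, and put
$$W=\sup_{\varphi\in B_{E^*}}\Big(\sum_i|\varphi(u_i-v_i)|^p\Big)^{1/p},\qquad Jt=\sum_it_i(u_i-v_i)\quad(t\in\mathbb R^k).$$
By Hölder's inequality, $\|Jt\|\le W\|t\|_{p'}$, where $p'$ is the conjugate exponent. For $g\in\mathrm{Lip}_1(E)$, the function $G=g\circ J$ is therefore $W$-Lipschitz on $\ell_{p'}^k$. Put
$$F_g(t)=\sum_{i=1}^k|G(t+e_i)-G(t)|^p .$$
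We claim that, for every $R>0$,
$$\int_{[0,R]^k}F_g(t)\,dt\le(R+1)^kW^p. \tag{7}$$

By mollification, $G$ is a uniform limit of smooth $W$-Lipschitz functions. So it suffices to prove (7) when $G$ is smooth. In that case $\sum_i|\partial_iG|^p\le W^p$ everywhere, and
$$|G(t+e_i)-G(t)|^p\le\int_0^1|\partial_iG(t+se_i)|^p\,ds .$$
The integral of the right side over $t\in[0,R]^k$ is at most $\int_{[0,R+1]^k}|\partial_iG|^p$. Summing over $i$ proves (7).

Let $\Gamma_m=\frac Rm\{0,\dots,m-1\}^k$. Apply (2) to the family that contains, for each $i\le k$ and each $t\in\Gamma_m$, the pair $(u_i,v_i)$ with translation $Jt-v_i$. After division by $m^k$, this gives
$$\sum_i\|f_T(u_i)-f_T(v_i)\|^p\le C^p\sup_{g\in\mathrm{Lip}_1(E)}\frac1{m^k}\sum_{t\in\Gamma_m}F_g(t).$$

Each function $G(\cdot+e_i)-G(\cdot)$ is bounded by $W$ and is $2W$-Lipschitz. So the functions $F_g$ have a common Lipschitz constant, and their Riemann sums converge uniformly in $g$. Letting $m\to\infty$ and using (7), we get
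$$\sum_i\|f_T(u_i)-f_T(v_i)\|^p\le C^p\,(1+1/R)^k\,W^p .$$
Letting $R\to\infty$ gives $\pi_p^{Lip}(T)\le C$. $\square$

The next corollary records parts of the original statement that survive.

**Corollary 6.**

(a) *(Farmer–Johnson.) If $T$ is linear, then $\pi_p^L(T)=\pi_p(T)$.*

(b) *If $X_1,\dots,X_{n-1}$ are finite-dimensional and $D$ is the product of their dimensions, then*
$$\pi_p^L(f_T)\le\pi_p^{Lip}(T)\le D\,\pi_p^L(f_T).$$

*Proof.* (a) Here $\Sigma=E$ and $Tu_i-Tv_i=T(u_i+w_i)-T(v_i+w_i)$. So (2) holds with $C=\pi_p^L(T)$, and Theorem 2 applies.

(b) For unit vectors $x_1,\dots,x_{n-1}$, the map $x\mapsto x_1\otimes\dots\otimes x_{n-1}\otimes x$ embeds $X_n$ isometrically in $\Sigma$. By (a), the linear operator $T(x_1,\dots,x_{n-1},\cdot)$ therefore has $p$-summing norm at most $\pi_p^L(f_T)$.

Expand the first $n-1$ variables in Auerbach bases, that is, bases of unit vectors whose coordinate functionals have norm one. This writes $\hat T$ as a sum of $D$ such operators, each composed with a linear contraction $E\to X_n$. Hence $\pi_p^{Lip}(T)\le\pi_p(\hat T)\le D\,\pi_p^L(f_T)$. $\square$

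So the equivalence does hold when at most one factor is infinite-dimensional. By Theorem 1(a), equality of norms can fail even then.

## 4. The error in the original proof, and the polynomial case

### The error

We use the notation of [7], where the problem is first reduced to finite dimensions. The proof takes a Pietsch measure $\mu_1$ on the unit ball of the Lipschitz dual, and the evaluation map $\alpha(w)(\zeta)=\zeta(w)$. It chooses a point $w_0$ at which $\alpha$, as a map into $L_p(\mu_1)$, is differentiable.

To move $w_0$ to the vertex of the cone, it introduces
$$\phi(\zeta)=\zeta(\cdot+w_0)-\zeta(w_0),$$
a new measure $\mu_2$, and the map $\alpha_2(w)=\alpha(w)\circ\phi$ into $L_p(\mu_2)$. The rest of the proof needs $\alpha_2$ both to dominate $f_T$ on $\Sigma$ and to be differentiable at $0$.

Domination is obtained by taking $\mu_2$ to be the pull-back of $\mu_1$, so that $\phi_*\mu_2=\mu_1$. But then $h\mapsto h\circ\phi$ is a linear isometry of $L_p(\mu_1)$ onto $L_p(\mu_2)$ that carries $\alpha(w)$ to $\alpha_2(w)$. So $\alpha_2$ is differentiable at $0$ exactly when $\alpha$ is differentiable **at $0$**, and differentiability at $w_0$ does not help. The change of measure undoes the translation.

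For the dominating measure in (5), differentiability at $0$ does fail. The functions $g_a$ are nonnegative and positively homogeneous on the symmetric cone $\Sigma_N$. Differentiability at $0$ would force them to be odd, and hence zero.

### Polynomials

Theorem 4.1 of [8] makes the analogous assertion for a homogeneous polynomial $P$. In degree two, the Segre cone is replaced by the Veronese cone $\{x\otimes x:x\in X\}$ with the symmetric projective norm. The class $B_{E^*}$ in (1) is replaced by the scalar 2-homogeneous polynomials of norm at most one.

**Corollary 7.** *Let $T$ be the operator (6), and let $P(x)=T(x,x)$. The induced map on the Veronese cone is Lipschitz $p$-summing for every $p$, but $P$ is a Lipschitz $p$-summing polynomial for no $p$.*

*Proof.* The symmetric projective norm dominates the projective norm. So the inclusion of the Veronese cone into $\Sigma$ is 1-Lipschitz, and the first claim follows from Theorem 1(b).

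For the second claim, test on the pairs $x_\pm=(\varepsilon\pm\delta)/2$ in the $k$-th block. We have
$$P(x_+)-P(x_-)=8^{-k}\cdot\tfrac12(\varepsilon\otimes\delta+\delta\otimes\varepsilon).$$
Each entry of $\frac12(\varepsilon\otimes\delta+\delta\otimes\varepsilon)$ has modulus one with probability at least $1/2$. Hence
$$\mathbb E\|P(x_+)-P(x_-)\|\ge8^{-k}N_k^2/2 .$$

Let $Q$ be a scalar 2-homogeneous polynomial of norm at most one, and let $b$ be its symmetric bilinear form. Polarization gives $\|b\|\le2$ and $Q(x_+)-Q(x_-)=b(\varepsilon,\delta)$. By Lemma 3, this variable has $L_p$ norm at most $2pN_k$. The summing constant of $P$ is therefore at least $2^k/(4p)$ for every $k$. $\square$
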